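# Marshall's lemma and the Kiefer–Wolfowitz theorem for $k$-monotone density estimation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Dümbgen, Rufibach and Wellner [*IMS Lecture Notes Monogr. Ser.* **55** (2007) 101–107] carried Marshall's lemma over from monotone to convex densities. We prove such an inequality for the least squares estimator of a $k$-monotone density, for every $k$. For the maximum likelihood estimator we obtain a distribution-free bound with an additional factor $\sqrt{\log n}$. These results yield, for both estimators, the Kiefer–Wolfowitz theorem conjectured by Balabdaoui and Wellner [*ibid.* 1–31]. The conjectured rate is shown to be exact.

## 1. Introduction

Consider a sample $X_1,\dots,X_n$ from a density $f$ on $(0,\infty)$, with distribution function $F$ and empirical distribution function $\mathbb F$. If $f$ is non-increasing, two classical results describe the distribution function $\hat F$ of the Grenander estimator. Marshall's [14] lemma states that
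$$\|\hat F-F\|_\infty\le\|\mathbb F-F\|_\infty .$$
Kiefer and Wolfowitz [11] showed that $\|\hat F-\mathbb F\|_\infty=O((n^{-1}\log n)^{2/3})$ almost surely, their main hypothesis being $\inf(-f'/f^2)>0$.

For convex densities, Dümbgen, Rufibach and Wellner [8] proved Marshall's inequality with constant 2 for the least squares estimator, and a one-sided version for the maximum likelihood estimator. Related inequalities appear in [2] and, for log-concave densities, in [12]. Balabdaoui and Wellner [3] deduced a Kiefer–Wolfowitz theorem on compact intervals for the convex least squares estimator. They conjectured that for $k$-monotone densities, under comparable hypotheses, both estimators stay within $O(r_n)$ of $\mathbb F$, where
$$r_n:=(n^{-1}\log n)^{(k+1)/(2k+1)} .$$

The argument of [8] works on one interval between knots at a time. For $k\ge3$ the conditions at two adjacent knots no longer determine the estimator. A substitute based on Hermite spline interpolation was proposed in [4], but the conjecture it requires is false [1]. The Hellinger rate of Gao and Wellner [9], for bounded densities with bounded support, gives only $n^{-k/(2k+1)}$ for the distribution function. To our knowledge, $\sqrt n$-consistency has not been established for either estimator when $k\ge3$.

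We prove Marshall's inequality and the conjecture of [3] for all $k$. The first proof represents the least squares error as an average of linear spline projections, to which Shadrin's [18] solution of de Boor's conjecture applies. The second rests on a way of cutting off perturbations of the maximum likelihood estimator without leaving the model.

## 2. $k$-monotone densities

Fix an integer $k\ge2$. The letter $C$ denotes varying constants which, unless stated otherwise, depend only on $k$. A *polynomial* always has degree less than $k$. Finite measures on $(0,\infty)$ are identified with their distribution functions.

Put $g_\theta(x):=(\theta-x)_+^{k-1}$, and let $\mathcal K$ be the cone of all functions
$$h=\int g_\theta\,\nu(d\theta),$$
where $\nu$ is a measure on $(0,\infty)$ with $\int\theta^k\,d\nu<\infty$. These are the integrable $k$-monotone functions; see [5]. The mixing measure $\nu$ equals $(-1)^kh^{(k)}/(k-1)!$, and its atoms are the *knots* of $h$. We write $H(x):=\int_0^xh$. Unless stated otherwise, $f$ belongs to $\mathcal K$ and has mixing measure $\mu$. The estimators are
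$$\hat f_{ml}=\operatorname*{argmax}_{h\in\mathcal K}\Big(\int\log h\,d\mathbb F-\int h\,dx\Big),\qquad
\hat f_{ls}=\operatorname*{argmin}_{h\in\mathcal K}\Big(\int h^2\,dx-2\int h\,d\mathbb F\Big).$$
We use the following facts from [5] and [17].

**Proposition 1.** *Both estimators exist, are unique, and are finite positive combinations of functions $g_\theta$. Moreover, $\hat f_{ml}$ is a probability density which is positive at all observations. The functional*
$$R(\psi):=\int\psi\,dx-\int\frac{\psi}{\hat f_{ml}}\,d\mathbb F$$
*satisfies $R(g_\theta)\ge0$ for all $\theta>0$, with equality at the knots of $\hat f_{ml}$.*

Our first result is deterministic.

**Theorem 1.** *There is a constant $C_k$ such that, for any sample of distinct positive numbers and any $h\in\mathcal K$,*
$$\|\hat F_{ls}-H\|_\infty\le C_k\|\mathbb F-H\|_\infty. \tag{1}$$
*If $\mathbb F^*$ and $\hat F^*_{ls}$ belong to a second such sample, of any size, then*
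$$\|\hat F_{ls}-\hat F_{ls}^*\|_\infty\le C_k\|\mathbb F-\mathbb F^*\|_\infty. \tag{2}$$

With Massart's [15] inequality, (1) gives
$$P\big(\sqrt n\,\|\hat F_{ls}-F\|_\infty>C_kz\big)\le2e^{-2z^2}$$
for all $n$, all $z>0$ and all $k$-monotone densities. Inequality (2) covers misspecification. If $F$ is any continuous distribution function on $(0,\infty)$ and $\mathbb F^*\to F$ uniformly, then $\hat F^*_{ls}$ converges to a limit $F^\circ$ depending only on $F$, and $\|\hat F_{ls}-F^\circ\|_\infty\le C_k\|\mathbb F-F\|_\infty$.

For the next result, let $t_1<\dots<t_m$ be the knots of $\hat f_{ml}$. Put $t_j:=0$ for $j\le0$, $t_{m+1}:=\infty$ and $J_j:=[t_{j-1},t_j)$.

**Theorem 2.** *Let $n\ge2$, $z\ge\log n$ and $\delta:=z/n$. For any $k$-monotone density $f$, with probability at least $1-e^{-z}$,*
$$\int_{J_j}\frac{(\hat f_{ml}-f)^2}{\hat f_{ml}+f}\,dx\le C\delta\qquad\text{for }1\le j\le m+1, \tag{3}$$
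*and, whenever $t_i\le x<t_{i+1}$,*
$$|\hat F_{ml}(x)-\mathbb F(x)|\le C\sqrt{\delta\,\big(F(x)-F(t_{i+1-k})\big)}+C\delta. \tag{4}$$

In particular, $E\|\hat F_{ml}-F\|_\infty\le C\sqrt{n^{-1}\log n}$ uniformly in $f$. We do not know whether the logarithm can be removed for all $f$. Under curvature it disappears:

**Theorem 3.** (a) *Suppose that for some $\beta>0$ and $b\in(0,\infty]$,*
$$\mu(dx)\ge\beta f(x)^{k+1}\,dx\quad\text{on }(0,b). \tag{5}$$
*Then almost surely*
$$\sup_{x\le b}|\hat F_{ml}(x)-\mathbb F(x)|=O(r_n).$$
*The same holds for $\hat F_{ls}$ on $[0,b']$ for each $b'<b$, and on the whole halfline if $b=\infty$.*

(b) *Suppose that $\mu$ has a bounded density on a nondegenerate compact interval $I\subset(0,\infty)$ on which $f>0$. Then for some $c>0$, with probability tending to one,*
$$\sup_I|H-\mathbb F|\ge c\,r_n\quad\text{for all }h\in\mathcal K.$$

(c) *The relation $\|\hat F_{ls}-\mathbb F\|_\infty=o_p(n^{-1/2})$ holds if and only if there is no nondegenerate interval on which $f$ is a nonzero polynomial.*

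For smooth $f$, condition (5) says that $(-1)^kf^{(k)}/f^{k+1}$ is bounded away from zero. For $k=2$ this is the curvature condition of [3]. No further smoothness, boundedness or tail condition is needed.

Every $(k+1)$-monotone density satisfies (5) with $b=\infty$, and hence so does every mixture of exponentials. Indeed, if $f(x)=\int(\theta-x)_+^k\,\nu(d\theta)$, then $\mu(dx)=k\,\nu((x,\infty))\,dx$, and Hölder's inequality gives $f(x)^{k+1}\le(k+1)^k\nu((x,\infty))$.

The proofs use four lemmas. For a finite set $A\subset(0,\infty)$, let $V_A$ be the span of $\{g_\theta:\theta\in A\}$, and let $\psi_{A,x}$ be the orthogonal projection of $1_{[0,x]}$ onto $V_A$ in $L^2(0,\infty)$. The first lemma expresses the piecewise linearity familiar from parametric quadratic programming.

**Lemma 1.** *Let $\Theta\subset(0,\infty)$ be finite, let $Q_0,Q_1$ be finite measures, and put $Q_\alpha:=(1-\alpha)Q_0+\alpha Q_1$ for $\alpha\in[0,1]$. Let $h_\alpha$ minimize $\int h^2dx-2\int h\,dQ_\alpha$ over $\mathcal K\cap V_\Theta$. Then there are weights $p_A\ge0$, $A\subset\Theta$, with sum one, such that*
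$$H_1(x)-H_0(x)=\sum_Ap_A\int\psi_{A,x}\,d(Q_1-Q_0)\quad\text{for all }x.$$
*If $p_A>0$, then $h_\alpha\in V_A$ for some $\alpha$.*

The second lemma is a consequence of Shadrin's theorem. Closely related consequences were obtained by Volkov [21] and by Passenbrunner and Shadrin [16].

**Lemma 2.** *Let $A=\{\theta_1<\dots<\theta_m\}$, $\theta_0:=0$, $\theta_{m+1}:=\infty$ and $\theta_i\le x<\theta_{i+1}$. With a constant $\gamma<1$ depending only on $k$,*
$$\Big|\int\psi_{A,x}\,d(Q_1-Q_0)\Big|\le C\sum_{j=1}^m\gamma^{|j-i|}\sup_{[\theta_{j-1},\theta_j]}|Q_1-Q_0| .$$

Let $T=\{t_1<\dots<t_m\}\subset(0,\infty)$. Denote by $\mathcal C_T$ the cone of functions $\int g_\theta\,\nu(d\theta)$, where $\nu$ is a signed measure with $\int\theta^kd|\nu|<\infty$ which is nonnegative outside $T$. If $T$ is the set of knots of $\hat f_{ml}$, then $f-\hat f_{ml}\in\mathcal C_T$, and $R\ge0$ on $\mathcal C_T$ by Proposition 1. The third lemma is the main step towards Theorem 2. Its constants do not depend on the spacing of $T$ or on the weight $w$.

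**Lemma 3.** *Let $\Delta\in\mathcal C_T$ and $W=[t_{l-k+1},t_l]$ with $k\le l\le m$. There is a function $\psi\in\mathcal C_T$ with the following properties:*

- *$\psi=\Delta$ to the left of $W$, and $\psi=0$ to the right of $W$;*
- *on $W$, $\psi$ consists of at most $C$ polynomial pieces;*
- *for every positive, non-increasing function $w$ on the interior of $W$,*
$$\sup_W\frac{|\psi|}{w}\le C\sup_W\frac{|\Delta|}{w},\qquad\int_W\frac{\psi^2}{w}\,dx\le C\int_W\frac{\Delta^2}{w}\,dx. \tag{6}$$

*The same is true with "left" and "right" interchanged in the first property.*

Finally, let $\mathcal Q$ be the class of functions
$$q=1_I\,\frac{a_1f+p_1}{\max(a_2f,\,p_2)}\qquad\text{with }|q|\le1.$$
Here $a_1,a_2$ are real numbers, $p_1,p_2$ are polynomials, and $I$ is an interval on which the denominator is positive.

**Lemma 4.** *For $n,z,\delta$ as in Theorem 2, with probability at least $1-e^{-z}$,*
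$$\Big|\int q\,d(\mathbb F-F)\Big|\le C\Big(\delta\int q^2\,dF\Big)^{1/2}+C\delta\quad\text{for all }q\in\mathcal Q.$$

We shall use standard properties of B-splines; see [6]. The B-spline $N$ with knots $y_0\le\dots\le y_k$ is $y_k-y_0$ times the divided difference of $\theta\mapsto g_\theta$ at these points. It is unimodal, takes values in $[0,1]$, and has support $[y_0,y_k]$. The B-splines of a knot sequence sum to one. More generally, Marsden's identity states that
$$(\theta-x)^{k-1}=\sum_N\pi_N(\theta)N(x),\qquad\pi_N(\theta):=\prod_{r=1}^{k-1}(\theta-y_r). \tag{7}$$

Given $A$ as in Lemma 2, put $\theta_j:=0$ for $j\le0$, and let $N_j$ have knots $\theta_{j-k},\dots,\theta_j$. Then $N_1,\dots,N_m$ form a basis of $V_A$. By (7), each $g_\theta$ with $\theta\in A$ has nonnegative coefficients in this basis.

*Proof of Lemma 1.* For $A\subset\Theta$, let $P_AQ$ be the element $s\in V_A$ satisfying $\int s\psi\,dx=\int\psi\,dQ$ for all $\psi\in V_A$. It is linear in $Q$, and
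$$\int_0^xP_AQ\,dy=\int\psi_{A,x}\,dQ.$$
The Kuhn–Tucker conditions show that $h_\alpha=P_AQ_\alpha$ if and only if $P_AQ_\alpha$ has a nonnegative mixing measure and
$$\int g_\theta\,P_AQ_\alpha\,dx\ge\int g_\theta\,dQ_\alpha\quad\text{for all }\theta\in\Theta.$$
These are linear inequalities in $\alpha$, so they define a closed interval, possibly empty. These finitely many intervals cover $[0,1]$, since we may take for $A$ the knots of $h_\alpha$.

Hence there are points $0=\alpha_0<\dots<\alpha_L=1$ and sets $A_1,\dots,A_L$ such that $h_\alpha=P_{A_l}Q_\alpha$ on $[\alpha_{l-1},\alpha_l]$. Summing the increments gives
$$h_1-h_0=\sum_l(\alpha_l-\alpha_{l-1})P_{A_l}(Q_1-Q_0),$$
and we integrate over $[0,x]$. $\square$

*Proof of Lemma 2.* Put $M_j:=N_j/\int N_j$ and $\Gamma:=(\int M_lN_j\,dx)_{l,j\le m}$. Appending a knot of multiplicity $k$ at $\theta_m+1$ completes $N_1,\dots,N_m$ to the full B-spline basis on $[0,\theta_m+1]$. Let $\bar\Gamma$ be the corresponding matrix of order $m+k$. Shadrin's theorem [18], in its matrix form, states that
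$$\|\bar\Gamma^{-1}\|_\infty\le c_k$$
for all knot sequences, where $\|\cdot\|_\infty$ is the maximal absolute row sum.

This bound passes to $\Gamma$. Indeed, $\bar\Gamma$ is totally positive, so the inverse of each leading principal block has the sign pattern $(-1)^{j+l}$. If $(a_{jl})$ is the inverse of the block of order $r$, then the inverse of the block of order $r-1$ has entries $a_{jl}-a_{jr}a_{rl}/a_{rr}$. This difference and both of its terms have sign $(-1)^{j+l}$, so its modulus is at most $|a_{jl}|$.

Next we derive exponential decay, as in Demko [7]. The matrix $\Gamma$ is nonnegative, has row sums at most one, and vanishes for $|j-l|\ge k$. Fix $l$ and let $D:=\operatorname{diag}(\gamma^{-|j-l|})_j$, where $\gamma^{-k}=1+1/(2c_k)$. Then $\|D\Gamma D^{-1}-\Gamma\|_\infty\le1/(2c_k)$. Hence $\|D\Gamma^{-1}D^{-1}\|_\infty\le2c_k$, and
$$|(\Gamma^{-1})_{jl}|\le2c_k\gamma^{|j-l|}.$$

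Now write $1_{[0,x]}=v_1+v_2$ with $v_1:=\sum_{j\le i}N_j\in V_A$. The function $v_2$ takes values in $[0,1]$ and vanishes outside $[\theta_{i+1-k},x]$. Thus $\int v_2M_l\,dx$ lies in $[0,1]$ and is zero for $|l-i|>k$. Consequently,
$$\psi_{A,x}=v_1+\sum_jb_jN_j\quad\text{with }|b_j|\le C\gamma^{|j-i|}.$$
Each $N_j$ has total variation at most 2, and $v_1$ is constant on either side of $[\theta_{i+1-k},\theta_i]$. So the variation of $\psi_{A,x}$ on $[\theta_{j-1},\theta_j]$ is at most $C\gamma^{|j-i|}$. Since $Q_1-Q_0$ vanishes at zero and $\psi_{A,x}$ vanishes from $\theta_m$ on, integration by parts completes the proof. $\square$

*Proof of Lemma 3.* We first reduce to boundedly many knots, then cut off without regard to signs, and finally restore the signs.

*Step 1. There is a function $s\in\mathcal C_T$ with $s=\Delta$ outside $W$ and $|s|\le|\Delta|$ everywhere, whose mixing measure has at most $C$ support points in $W$.*

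Let $\nu$ be the mixing measure of $\Delta$. We treat the $k-1$ open intervals $J=(t_{j-1},t_j)$ in $W$ separately. Consider the measures $\lambda\ge0$ on the closure of $J$ which have the same moments of orders $0,\dots,k-1$ as $\nu|_J$, and for which
$$s:=\Delta+\int g_\theta\,(\lambda-\nu|_J)(d\theta)$$
satisfies $|s|\le|\Delta|$. The moment conditions imply that $s=\Delta$ outside $J$. These measures form a nonempty, weakly compact set. Choose one which minimizes $\int_J|s|\,dx$.

The function $(-1)^ks^{(k-2)}$ is convex on $J$. Integrating $k-2$ times shows that, after deleting at most $C$ points, $J$ splits into open intervals on each of which $s$ is positive, negative or identically zero. On an interval of the last kind, $\lambda$ vanishes.

Suppose that an interval $I$ of one of the first two kinds contains $k+1$ support points of $\lambda$. Choose disjoint compact neighborhoods $U_0,\dots,U_k\subset I$ of these points. Draw $\theta_0,\dots,\theta_k$ independently from the normalized restrictions $\lambda|_{U_r}$. The expectation of the divided difference functional at $\theta_0,\dots,\theta_k$ is a signed measure $\sigma$. It annihilates polynomials and has a bounded density with respect to $\lambda$. Moreover, $\int g_\theta\,\sigma(d\theta)$ is a positive mixture of B-splines, so it is nonnegative, nonzero and compactly supported in $I$.

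For small $\epsilon>0$, one of the measures $\lambda\pm\epsilon\sigma$ therefore satisfies the constraints and gives a smaller value of $\int_J|s|\,dx$. This contradiction shows that $I$ contains at most $k$ support points, and Step 1 follows.

*Step 2. A linear cut-off.* Let $s$ be any function in $\mathcal C_T$ whose mixing measure $\nu_s$ has finitely many support points in $W$. Among these points and those of $T\cap W$, let $a_1<\dots<a_k=t_l$ be the $k$ largest.

For $x\le a_1$, the integral $\int_{[a_1,\infty)}g_\theta(x)\,\nu_s(d\theta)$ is a polynomial in $x$. Write it as $\sum_{r=1}^kb_r(a_r-x)^{k-1}$. Replace $\nu_s$ on $[a_1,\infty)$ by point masses $b_r$ at the $a_r$, and call the resulting function $s^-$. Then $s^-=s$ to the left of $a_1$, and $s^-=0$ to the right of $a_k$. We claim that
$$|s^-(x)|\le C\max_{r:\,a_r>x}\frac1{a_r-x}\int_x^{a_r}|s|\,dy\qquad\text{for }a_1\le x<a_k. \tag{8}$$

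Expand $s$ on $[a_1,a_k]$ in B-splines, using simple knots $a_2,\dots,a_{k-1}$ and knots of multiplicity $k$ at the two ends. The first $k-1$ B-splines span the same space as $g_{a_2},\dots,g_{a_k}$. The others vanish at $a_1$ together with their first $k-2$ derivatives. An element of that span is determined by its derivatives of orders $0,\dots,k-2$ at $a_1$, and those of $s^-$ and $s$ agree. So $s^-$ is the sum of the first $k-1$ terms of the expansion.

Let $cN$ be one of these terms, with knots $y_0\le\dots\le y_k$, and let $y_0\le x<y_k$. Put
$$d:=y_k-x,\qquad\Pi:=\prod_{r=1}^{k-1}\max\Big(1,\frac{y_k-y_r}{d}\Big).$$
The interval $[x,y_k]$ contains an open interval of length at least $d/k$ without knots. At its midpoint $y$,
$$|s^{(j)}(y)|\le Cd^{-j-1}\int_x^{y_k}|s|,\qquad|\pi_N^{(k-1-j)}(y)|\le Cd^{\,j}\,\Pi .$$
By the de Boor–Fix formula [6], $(k-1)!\,c$ is a signed sum of the products $\pi_N^{(k-1-j)}(y)\,s^{(j)}(y)$ for $0\le j<k$. Therefore
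$$|c|\le C\,\Pi\,d^{-1}\int_x^{y_k}|s|.$$

On the other hand, embed $N$ in a knot sequence which ends with $y_k$ repeated $k$ times. Differentiate (7) $k-1-j$ times in $\theta$ and put $\theta=y_k$. All terms on the right are nonnegative, so
$$N(x)\prod_{r\in S}(y_k-y_r)\le Cd^{\,j}$$
for every set $S\subset\{1,\dots,k-1\}$ of size $j$. Taking $S=\{r:y_k-y_r>d\}$ gives $N(x)\le C/\Pi$. This proves (8).

The averages in (8) extend only to the right of $x$, where $w\le w(x)$. Hence (6) holds with $(s^-,s)$ in place of $(\psi,\Delta)$. The first inequality is immediate, and the second follows from Hardy's inequality applied to $|s|/\sqrt w$.

*Step 3. Restoring the signs.* Start with $s$ from Step 1 and consider
$$s_\alpha:=s-\alpha(s-s^-),\qquad0\le\alpha\le1.$$
Its mixing measure equals $\nu_s$ to the left of $a_1$ and $(1-\alpha)\nu_s$ to the right of $a_k$. In between it consists of atoms at the $a_r$, with masses affine in $\alpha$.

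If $s_1=s^-$ belongs to $\mathcal C_T$, take $\psi:=s^-$. Otherwise, stop at the first $\alpha$ at which one of the atoms outside $T$ vanishes. Then $s_\alpha\in\mathcal C_T$, it equals $\Delta$ to the left of $W$, and it has fewer knots in $W\setminus T$ than $s$. Repeat Steps 2 and 3 with $s_\alpha$ in place of $s$.

By Step 1 this process ends after at most $C$ rounds. By Step 2 each round multiplies the two norms in (6) by at most $C$. This proves the first assertion. For the second, use the path $s_\alpha:=s-\alpha s^-$ instead. $\square$

*Proof of Lemma 4.* The subgraph $\{(x,y):y<q(x)\}$ is a Boolean combination of boundedly many positivity sets of functions in the span of $f(x)$, $yf(x)$, $x^r$ and $yx^r$, $0\le r<k$. So $\mathcal Q$ is a VC-subgraph class, with index bounded in terms of $k$ alone [20, Section 2.6].

Let $1/n\le\sigma^2\le1$, and let $Z_\sigma$ be the supremum of $|\int q\,d(\mathbb F-F)|$ over all $q\in\mathcal Q$ with $\int q^2dF\le\sigma^2$. The moment bound for such classes [10, Proposition 2.1] gives
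$$EZ_\sigma\le C\sigma\sqrt{n^{-1}\log n}+Cn^{-1}\log n.$$
By Talagrand's inequality [19], $Z_\sigma\le C(\sigma\sqrt\delta+\delta)$ except with probability $e^{-2z}$. Apply this to the values $\sigma^2=2^{-j}\in[1/n,1]$, of which there are at most $n\le e^z$. $\square$

*Proof of Theorem 1.* In the setting of Lemma 1, Lemmas 1 and 2 give
$$\|H_1-H_0\|_\infty\le C_k\|Q_1-Q_0\|_\infty. \tag{9}$$
Suppose first that $h$ is a finite combination of functions $g_\theta$. Let $\Theta$ contain the knots of $h$ and of $\hat f_{ls}$, and take $Q_0=H$, $Q_1=\mathbb F$. Then $h_0=h$ and $h_1=\hat f_{ls}$, so (9) is (1). Finite combinations are dense in $\mathcal K$ with respect to the $L^1$ norm, which gives (1) in general.

For (2), let $\Theta$ contain the knots of both estimators, and take $Q_0=\mathbb F^*$, $Q_1=\mathbb F$. $\square$

*Proof of Theorem 2.* We work on the event of Lemma 4. Write
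$$\hat f:=\hat f_{ml},\qquad\Delta:=f-\hat f,\qquad w:=\max(\hat f,f/2).$$
The function $w$ is non-increasing and positive on $(0,t_m)$. Integrals below are restricted to $\{w>0\}$, outside of which $\Delta=0$. Distinguishing the cases $w=\hat f$ and $w=f/2$, one checks that
$$|\Delta|\le2w,\qquad f\le2w,\qquad\Big|\frac fw-1\Big|\le\frac{|\Delta|}w,\qquad\Delta\Big(\frac fw-1\Big)\ge\frac{\Delta^2}{2w},$$
and that $\Delta\ge w$ wherever $w>\hat f$. Define a finite measure $e$ by
$$e(I):=\int_I\frac{\Delta^2}w\,dx+\int_I\Big(\frac w{\hat f}-1\Big)d\mathbb F .$$
We shall use the identity
$$-R(\psi)=\int\psi\Big(\frac fw-1\Big)dx+\int\frac\psi w\Big(\frac w{\hat f}-1\Big)d\mathbb F+\int\frac\psi w\,d(\mathbb F-F). \tag{10}$$

First take $\psi=\Delta1_{J_j}$. The first two terms in (10) add up to at least $e(J_j)/2$. Furthermore, $\psi/(2w)\in\mathcal Q$ and $\int(\psi/w)^2dF\le2e(J_j)$. Hence
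$$-R(\Delta1_{J_j})\ge\frac{e(J_j)}4-C\delta. \tag{11}$$

Next let $W$ and $\psi$ be as in Lemma 3, with $T$ the set of knots of $\hat f$. We omit the right endpoint from $W$, so that it is a union of intervals $J_j$. By (6), $|\psi|\le Cw$ on $W$ and $\int_W\psi^2/w\le Ce(W)$. So the first two terms in (10) for $\psi1_W$ are bounded in modulus by $Ce(W)$. The function $1_W\psi/(Cw)$ is a sum of at most $C$ members of $\mathcal Q$ with disjoint supports. Lemma 4 thus gives
$$|R(\psi1_W)|\le Ce(W)+C\delta. \tag{12}$$

We combine (11) and (12) by the hole-filling device of Widman [22]. Fix $i$, and for $r\ge0$ put
$$B_r:=\bigcup_{|j-i|\le rk}J_j,\qquad S_r:=e(B_r),$$
where $j$ ranges over $1,\dots,m+1$. On each side of $B_r$ with at least $k$ further intervals $J_j$, use Lemma 3 to cut off $\Delta$ within the adjacent $k-1$ intervals. On a side with fewer intervals, leave $\Delta$ unchanged.

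The result is a function $\psi\in\mathcal C_T$ which equals $\Delta$ on $B_r$ and vanishes outside $B_{r+1}$. Since $R(\psi)\ge0$, inequalities (11) and (12) yield
$$S_r\le C(S_{r+1}-S_r)+C(r+1)\delta .$$
With $\rho:=C/(C+1)<1$, this implies $S_r\le\rho S_{r+1}+(r+1)\delta$. The sequence $(S_r)$ is bounded, so
$$e(J_i)=S_0\le\sum_{r\ge0}\rho^r(r+1)\delta\le C\delta.$$
As $w\le f+\hat f$, this proves (3).

Let $I$ be an interval contained in the union of at most $k$ of the $J_j$. By (3) and the Cauchy–Schwarz inequality,
$$\Big(\int_I|\Delta|\Big)^2\le C\delta\Big(2F(I)+\int_I|\Delta|\Big),$$
whence
$$\int_I|\Delta|\,dx\le C\sqrt{\delta F(I)}+C\delta. \tag{13}$$

To prove (4), write $\hat f=\sum_{j\le m}c_jN_j$ in the B-spline basis of $V_T$. Here $c_j\ge0$, and $R(N_j)=0$ by Proposition 1. For $t_i\le x<t_{i+1}$, put
$$\phi:=\hat f\,1_{[0,x]}-\sum_{j\le i}c_jN_j=1_{[0,x]}\sum_{j>i}c_jN_j .$$
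Then $0\le\phi\le\hat f$, and $\phi$ vanishes outside $U:=[t_{i+1-k},x]$. With $q:=\phi/\hat f$ and $0/0:=0$,
$$\hat F_{ml}(x)-\mathbb F(x)=R(\hat f\,1_{[0,x]})=R(\phi)=-\int q\,\Delta\,dy-\int q\,d(\mathbb F-F).$$
The function $q$ is a sum of at most $k$ members of $\mathcal Q$, and $0\le q\le1_U$. So (4) follows from (13) and Lemma 4. $\square$

*Proof of Theorem 3.* In this proof, constants $C$ and $c>0$ may also depend on $f$, $\beta$ and the intervals in the statement.

For a compact interval $I\subset[0,\infty)$, let $L_IH$ be $(-1)^k$ times the difference of order $k+1$ of $H$ at $k+2$ equally spaced points spanning $I$. It vanishes if $H$ is the primitive of a polynomial on $I$, and $|L_IH|\le2^{k+1}\sup_I|H|$. If $h\in\mathcal K$ has mixing measure $\nu$, then
$$L_IH=(k-1)!\Big(\frac{|I|}{k+1}\Big)^{k+1}\int M_I\,d\nu\ \ge\ 0, \tag{14}$$
where $M_I$ is a probability density on $I$.

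(a) Let $I=[u,u+\ell]\subset[0,b]$, $M:=F(I)>0$, and let $p$ be a polynomial. We claim that
$$\int_I|f-p|\,dx\ge cM^{k+1}. \tag{15}$$
We may assume that the left side is at most $M/4$. Then $|p|\le CM/\ell$ on $I$. So there is a constant $\eta>0$, depending only on $k$, such that $I':=[u,u+\eta\ell]$ satisfies $F(I')\le M/2$. The rest of $I$ has mass at least $M/2$, and $f$ is non-increasing, so $f\ge M/(2\ell)$ on $I'$. By (5) and (14), $L_{I'}F\ge cM^{k+1}$. But $L_{I'}F\le2^{k+1}\int_I|f-p|\,dx$, which proves (15).

Take $z=2\log n$. By the Borel–Cantelli lemma, almost surely (4) and (13) hold for all large $n$. On each $J_j$, the estimator $\hat f_{ml}$ is a polynomial. Comparing (13) with (15) therefore shows that
$$F(J_j\cap[0,b])\le C\delta^{1/(2k+1)}\quad\text{for all }j.$$
For $x\le b$, the interval $[t_{i+1-k},x]$ in (4) is covered by $k$ such sets. Hence $\sup_{x\le b}|\hat F_{ml}(x)-\mathbb F(x)|\le Cr_n$.

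For the least squares estimator, note that (1) implies
$$\|\hat F_{ls}-\mathbb F\|_\infty\le(1+C_k)\inf_{h\in\mathcal K}\|H-\mathbb F\|_\infty. \tag{16}$$
If $b=\infty$, it suffices to insert $h=\hat f_{ml}$.

Now let $0<b'<b<\infty$. We may assume that $f(b)>0$, since otherwise (5) holds with $b=\infty$. Apply Lemma 1 with $Q_0=\hat F_{ml}$, $Q_1=\mathbb F$, and $\Theta$ containing the knots of both estimators. By (9), (4) and Massart's inequality, almost surely for large $n$,
$$\|H_\alpha-F\|_\infty\le C\sqrt\delta\quad\text{for all }\alpha.$$
Suppose that $p_A>0$, so that $h_\alpha\in V_A$ for some $\alpha$. If an interval $I\subset[b',b]$ contains no point of $A$, then $L_IH_\alpha=0$, whereas $L_IF\ge c|I|^{k+1}$. Thus $|I|\le C\delta^{1/(2k+2)}$, and $A$ has at least $c\,\delta^{-1/(2k+2)}$ points in $(b',b]$. For $x\le b'$, Lemmas 1 and 2 now give
$$|\hat F_{ls}(x)-\hat F_{ml}(x)|\le C\sup_{[0,b]}|\mathbb F-\hat F_{ml}|+C\exp\big(-c\,\delta^{-1/(2k+2)}\big)=O(r_n).$$

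(b) Let $\ell:=\epsilon\,(n^{-1}\log n)^{1/(2k+1)}$, and choose $\lfloor|I|/\ell\rfloor$ non-overlapping subintervals $I_j$ of $I$ with length $\ell$. By (14), $L_{I_j}F\le C\ell^{k+1}$. By the theorem of Komlós, Major and Tusnády [13], we may assume that
$$\mathbb F-F=n^{-1/2}\big(B\circ F-B(1)F\big)+O_p(n^{-1}\log n)$$
uniformly, with a Brownian motion $B$. The variables $L_{I_j}(B\circ F)$ are independent, centered and normal, with variances at least $F(I_j)\ge c\ell$. So their minimum is below $-c\sqrt{\ell\log n}$ with probability tending to one. It follows that
$$\min_jL_{I_j}\mathbb F\le\big(C\epsilon^{k+1}-c\sqrt\epsilon+o_p(1)\big)\,r_n ,$$
where $c$ and $C$ do not depend on $\epsilon$. Choose $\epsilon$ so small that $C\epsilon^{k+1}<c\sqrt\epsilon$. Since $L_{I_j}H\ge0$ for all $h\in\mathcal K$, the assertion follows.

(c) Suppose that $f$ is a nonzero polynomial on a compact interval $I$. Then $L_IF=0$, and $\sqrt n\,L_I\mathbb F$ has a nondegenerate centered normal limit. As $L_I\hat F_{ls}\ge0$, the distance $\|\hat F_{ls}-\mathbb F\|_\infty$ cannot be $o_p(n^{-1/2})$.

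Conversely, suppose that there is no such interval. Let $\omega\le\infty$ be the right endpoint of the support of $f$. Then the support of $\mu$ contains $(0,\omega)$. Let $\mathcal L$ be the space of functions
$$\Lambda(x)=\int_0^x\!\int g_\theta(y)\,\phi(\theta)\,\mu(d\theta)\,dy$$
with $\phi$ bounded and measurable. We claim that $\mathcal L$ is dense in the space of continuous functions on the compact interval $[0,\omega]$ which vanish at zero.

Indeed, let $\sigma$ be a finite signed measure on $(0,\omega]$ annihilating $\mathcal L$. Then
$$\int g_\theta(y)\,\sigma([y,\omega])\,dy=0$$
for $\mu$-almost all $\theta$, and by continuity for all $\theta\in(0,\omega)$. Differentiating $k$ times gives $\sigma=0$, so the claim follows from the Hahn–Banach theorem.

By Donsker's theorem and Skorokhod's representation, we may assume that $\sqrt n(\mathbb F-F)$ converges uniformly to a function in that space, almost surely. Given $\epsilon>0$, choose $\Lambda\in\mathcal L$ within distance $\epsilon$ of the limit. For large $n$, the function $F+n^{-1/2}\Lambda$ is the primitive of a member of $\mathcal K$, with mixing measure $(1+n^{-1/2}\phi)\mu$. Now (16) gives
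$$\limsup_{n\to\infty}\sqrt n\,\|\hat F_{ls}-\mathbb F\|_\infty\le(1+C_k)\epsilon,$$
and $\epsilon$ was arbitrary. $\square$

## References

[1] Balabdaoui, F., Foucart, S. and Wellner, J. A. (2013). On the Hermite spline conjecture and its connection to $k$-monotone densities. arXiv:1301.3190.

[2] Balabdaoui, F. and Rufibach, K. (2008). A second Marshall inequality in convex estimation. *Statist. Probab. Lett.* **78** 118–126.

[3] Balabdaoui, F. and Wellner, J. A. (2007). A Kiefer–Wolfowitz theorem for convex densities. *IMS Lecture Notes Monogr. Ser.* **55** 1–31.

[4] Balabdaoui, F. and Wellner, J. A. (2007). Estimation of a $k$-monotone density: limit distribution theory and the spline connection. *Ann. Statist.* **35** 2536–2564.

[5] Balabdaoui, F. and Wellner, J. A. (2010). Estimation of a $k$-monotone density: characterizations, consistency and minimax lower bounds. *Statist. Neerl.* **64** 45–70.

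[6] de Boor, C. (2001). *A Practical Guide to Splines*, rev. ed. Springer, New York.

[7] Demko, S. (1977). Inverses of band matrices and local convergence of spline projections. *SIAM J. Numer. Anal.* **14** 616–619.

[8] Dümbgen, L., Rufibach, K. and Wellner, J. A. (2007). Marshall's lemma for convex density estimation. *IMS Lecture Notes Monogr. Ser.* **55** 101–107.

[9] Gao, F. and Wellner, J. A. (2009). On the rate of convergence of the maximum likelihood estimator of a $k$-monotone density. *Sci. China Ser. A* **52** 1525–1538.

[10] Giné, E. and Guillou, A. (2001). On consistency of kernel density estimators for randomly censored data: rates holding uniformly over adaptive intervals. *Ann. Inst. H. Poincaré Probab. Statist.* **37** 503–522.

[11] Kiefer, J. and Wolfowitz, J. (1976). Asymptotically minimax estimation of concave and convex distribution functions. *Z. Wahrsch. Verw. Gebiete* **34** 73–85.

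[12] Kim, A. K. H., Guntuboyina, A. and Samworth, R. J. (2018). Adaptation in log-concave density estimation. *Ann. Statist.* **46** 2279–2306.

[13] Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32** 111–131.

[14] Marshall, A. W. (1970). Discussion of Barlow and van Zwet's paper. In *Nonparametric Techniques in Statistical Inference* (M. L. Puri, ed.) 174–176. Cambridge Univ. Press.

[15] Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* **18** 1269–1283.

[16] Passenbrunner, M. and Shadrin, A. (2014). On almost everywhere convergence of orthogonal spline projections with arbitrary knots. *J. Approx. Theory* **180** 77–89.

[17] Seregin, A. (2010). Uniqueness of the maximum likelihood estimator for $k$-monotone densities. arXiv:1001.1782.

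[18] Shadrin, A. Yu. (2001). The $L_\infty$-norm of the $L_2$-spline projector is bounded independently of the knot sequence: a proof of de Boor's conjecture. *Acta Math.* **187** 59–137.

[19] Talagrand, M. (1996). New concentration inequalities in product spaces. *Invent. Math.* **126** 505–563.

[20] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer, New York.

[21] Volkov, Yu. S. (2005). Unconditional convergence of one more middle derivative for odd degree spline interpolation. *Dokl. Math.* **71** 250–252.

[22] Widman, K.-O. (1971). Hölder continuity of solutions of elliptic systems. *Manuscripta Math.* **5** 299–308.
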